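\documentclass[reqno,11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mm}{\mathfrak m}
\newcommand{\sfd}{{\sf d}}
\renewcommand{\d}{{\mathrm d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\LIP}{{\rm LIP}}
\DeclareMathOperator{\lip}{lip}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\newcommand{\fr}{\hfill$\blacksquare$}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{Angles and Rademacher's theorem in metric measure spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

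\begin{abstract}
Mondino defined angles in metric spaces using only the slopes of Lipschitz functions; in general such an angle is an interval. We prove that if the angle between any two Lipschitz functions is single valued almost everywhere, then the space satisfies Cheeger's version of Rademacher's theorem, and in particular has finite dimensional cotangent spaces. No doubling, Poincar\'e, curvature or dimension assumption is made. The reason is a dichotomy: every metric measure space splits into a part covered by differentiability charts and a part where slopes reproduce exactly the norm of $\ell^\infty$. We deduce a characterization of the Lipschitz-infinitesimally strictly convex and of the Lipschitz-infinitesimally Hilbertian spaces, and we settle the questions of Mondino on their relation with the notions based on weak upper gradients. Conversely, Rademacher's theorem yields single valued angles after an arbitrarily small bi-Lipschitz change of the distance. It does not yield symmetric ones: we construct an Ahlfors $2$-regular space with a $1$-Poincar\'e inequality on which no bi-Lipschitz equivalent distance is infinitesimally Hilbertian.
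\end{abstract}

\tableofcontents

\section{Introduction}
\underline{Angles} are usually introduced after \underline{differentials}, as two basic instances show.
\begin{itemize}
\item \underline{Riemannian geometry}: the tangent spaces come from a differentiable structure, and only then are they given a scalar product.
\item \underline{Analysis on metric spaces}: by Cheeger's theorem \cite{Cheeger}, doubling and a Poincar\'e inequality produce finite dimensional cotangent spaces in which Lipschitz functions are differentiable almost everywhere. Only then does one ask whether their norms are smooth, or Euclidean.
\end{itemize}
The goal of this paper is to show that the order can be reversed: the existence of angles forces the existence of a differentiable structure.
\medskip

For this to make sense one needs an angle which presupposes no tangent space. It was provided by Mondino \cite{Mondino}, who adapted to the slope $|Df|$ a duality introduced by Gigli \cite{Gigli} for weak upper gradients. The two one-sided derivatives of $\eps\mapsto\frac12|D(g+\eps f)|^2$ at $0$ play the role of the scalar product of two gradients, and they determine an interval of angles, the \emph{angle cone}. A metric measure space is \emph{Lipschitz-infinitesimally strictly convex} if the two derivatives agree a.e.\ for all Lipschitz $f,g$. It is \emph{Lipschitz-infinitesimally Hilbertian} if, in addition, their value is symmetric in $f$ and $g$. These are the hypotheses under which the angle between three points is shown to be a.e.\ unique, respectively symmetric, in \cite[Theorem 3.5]{Mondino}. The structure of such spaces is not determined there, and their relation with Gigli's notions is left open outside the doubling and Poincar\'e setting \cite[Remark 3.3]{Mondino}.

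The spaces satisfying the conclusion of Cheeger's theorem are called \emph{Lipschitz differentiability spaces}. Keith \cite{Keith} showed that a doubling space is of this kind if the slope is controlled by the lower slope $\lip f$. Bate \cite{Bate} characterized them by decompositions of the measure into curve fragments. Schioppa \cite{SchDer} characterized them by the identity $|Df|=\lip f$ (see also \cite{CKS}), and Bate, Eriksson-Bique and Soultanis \cite{BES} by a comparison of the slope with an upper gradient along fragments; see also the recent note \cite{BateWALA}. The last two criteria, like Keith's, compare the slope with a second notion of gradient. Ours involves only the shape of the seminorm $f\mapsto|Df|(x)$. The mechanism is already visible on the real line.

\begin{example}[Oscillations at different scales]\label{ex:line}
Let $g_i(t):=(4^{-i}/2-|t-4^{-i}|)^+$, and let $u$ and $v$ be the sums of the $g_i$ over the even and over the odd $i\ge1$. Since $u$ and $v$ never oscillate at the same scale,
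$$|D(au+bv)|(0)=\tfrac12\max\{|a|,|b|\}\qquad\text{for all }a,b\in\R .$$
Thus the angle cone between $u-v$ and $u+v$ at the origin is $[0,\pi]$, as happens at a corner of the $\ell^\infty$ norm. For the Lebesgue measure such points are negligible, by Rademacher's theorem. \fr
\end{example}

In Section \ref{sec:dich} we prove that this phenomenon accompanies \emph{every} failure of Rademacher's theorem. By Theorem \ref{thm:dich}, any metric measure space is the union of a part covered by charts and of a part exhausted by compact sets on which
$$|D(Ta)|(x)=\kappa(x)\,\|a\|_{\infty}\qquad\text{for all }a\in\ell^\infty,$$
with $\kappa>0$ and $T$ a linear map into the Lipschitz functions. Building non-differentiable functions from blocks which are flat at small scales is a technique of \cite{BS,Bate,SchDer}, where it also gives many independent functions, and our dimension count is Keith's. What is new is the exact formula, valid for all linear combinations at once. Exactness is essential, since the corners of a norm disappear under small perturbations. The proof is elementary and uses no curves.

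In Section \ref{sec:angles} we draw the consequences for angles.
\begin{itemize}
\item A space is Lipschitz-infinitesimally strictly convex (resp.\ Hilbertian) if and only if it is a Lipschitz differentiability space with smooth (resp.\ Euclidean) cotangent norms. See Theorem \ref{thm:angles}.
\item Lipschitz-infinitesimal strict convexity implies infinitesimal strict convexity in the sense of Gigli, for every exponent. The converse fails, and so does the converse for Hilbertianity. This answers the questions of \cite[Remark 3.3]{Mondino}; see Theorem \ref{thm:Sob} and Example \ref{ex:converse}.
\item Rademacher's theorem holds if and only if angles can be made single valued by a bi-Lipschitz change of the distance. See Theorem \ref{thm:renorm}.
\end{itemize}
These results concern the angles between all Lipschitz functions. Angles between distance functions from points do not suffice, as Example \ref{ex:converse} shows.

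Finally, one may ask if a change of distance can also make the angles symmetric. Cheeger \cite{Cheeger} observed that, under his assumptions, the energy $\int|Df|^2\,\d\mm$ is comparable to a quadratic form. In Section \ref{sec:example} we show that it may be impossible to realize any such form as the energy of a bi-Lipschitz equivalent distance; see Theorem \ref{thm:example}.

\section{A dichotomy for the slope in general metric measure spaces}\label{sec:dich}
\subsection{Preliminaries and notations}
A metric measure space $(X,\sfd,\mm)$ is a complete separable metric space with a Borel measure which is finite on bounded sets. Outside Subsection \ref{sub:Sob}, the results of Sections \ref{sec:dich} and \ref{sec:angles} depend only on the null sets of $\mm$. In their proofs we therefore assume that $\mm$ is \emph{finite}.

Open and closed balls are denoted by $B_r(x)$ and $\bar B_r(x)$, the space of real Lipschitz functions by $\LIP(X)$, and the Lipschitz constant of $f$ by $\LIP(f)$. The slope and the lower slope are the Borel functions
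$$|Df|(x):=\limsup_{y\to x}\frac{|f(y)-f(x)|}{\sfd(x,y)},\qquad \lip f(x):=\liminf_{r\downarrow0}\ \sup_{y\in B_r(x)}\frac{|f(y)-f(x)|}{r},$$
both equal to $0$ at isolated points. A Lipschitz map $\varphi:X\to\R^k$, $k\ge0$, is \emph{independent at $x$} if the seminorm
$$\|\xi\|_x:=|D(\xi\cdot\varphi)|(x),\qquad \xi\in\R^k,$$
is a norm.

\begin{definition}
A \emph{chart} is a pair $(U,\varphi)$, with $U$ Borel and $\varphi:X\to\R^k$ Lipschitz and independent on $U$, with the following property: for every $f\in\LIP(X)$ and a.e.\ $x\in U$ there is $\d f(x)\in\R^k$ such that $|D(f-\d f(x)\cdot\varphi)|(x)=0$. We call $\|\cdot\|_x$ the \emph{cotangent norm}. The space is a \emph{Lipschitz differentiability space} if countably many charts cover almost all of $X$.
\end{definition}

The vector $\d f(x)$ is unique, it depends linearly on $f$, and $|Df|(x)=\|\d f(x)\|_x$. We shall often argue by \emph{exhaustion}: if every Borel subset of $E$ of positive measure contains a compact set of positive measure with a given property, then countably many disjoint such sets cover almost all of $E$. We also need to glue functions of small amplitude.

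\begin{lemma}\label{lem:glue}
Let $K_1,\dots,K_l$ be compact sets at mutual distance larger than $2\rho$, and let $u_j:X\to[0,\rho/2]$ be $1$-Lipschitz. There is a $1$-Lipschitz $u$ with $0\le u\le\max_ju_j$ which equals $u_j$ on $\{\dist(\cdot,K_j)\le\rho/2\}$ and vanishes on $\{\dist(\cdot,\bigcup_jK_j)\ge\rho\}$.
\end{lemma}
\begin{proof}
Take $u:=\max_j\min\{u_j,(\rho-\dist(\cdot,K_j))^+\}$.
\end{proof}

\subsection{The definition of flexible set and some examples}
For $g\in\LIP(X)$ consider the lower semicontinuous function
$$\theta_g(x):=\sup_{y\ne x}\frac{|g(y)-g(x)|}{\sfd(x,y)} .$$

\begin{definition}\label{def:flex}
A Borel set $E$ is \emph{flexible} if there is $c\in(0,1]$ with the following property. For every $\eps>0$ there are a $1$-Lipschitz function $g:X\to[0,\eps]$ and a Borel set $E'\subset E$, with $\mm(E\setminus E')<\eps$, such that for every $x\in E'$
$$g\text{ is constant in a neighborhood of }x\qquad\text{and}\qquad\theta_g(x)\ge c .$$
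\end{definition}

Borel subsets of flexible sets are flexible. Since $\eps$ is arbitrary, a bound $C\eps$ on $\mm(E\setminus E')$ is enough. We give three examples. The first two are versions of arguments in \cite{MMPZ} and \cite{BS}.

\begin{lemma}[Points where doubling fails]\label{lem:nondoub}
The set $E$ of the points $x\in\supp\mm$ such that $\limsup_{r\downarrow0}\mm(B_{2r}(x))/\mm(B_r(x))=\infty$ is flexible.
\end{lemma}
\begin{proof}
Each $x\in E$ has a radius $r<\eps$ with $\mm(B_{2r}(x))\le\eps\,\mm(B_{4r}(x))$. By the $5r$-covering lemma we can select finitely many such pairs $(x_j,r_j)$ so that the balls $B_{4r_j}(x_j)$ are disjoint and the balls $B_{20r_j}(x_j)$ cover $E$ up to measure $\eps$. Put $g:=\max_j(r_j-\sfd(x_j,\cdot))^+$. The set $V:=\bigcup_jB_{2r_j}(x_j)$ has measure at most $\eps\,\mm(X)$. If $x\in B_{20r_j}(x_j)\setminus V$, then $g$ vanishes near $x$, and the choice $y=x_j$ gives $\theta_g(x)\ge1/20$.
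\end{proof}

\begin{lemma}[Points of porosity]\label{lem:porous}
Let $K$ be compact and $h:=\dist(\cdot,K)$. For $c\in(0,1]$ the set $E:=\{x\in K:|Dh|(x)>2c\}$ is flexible. In particular, if $K$ has no flexible subset of positive measure, then
\begin{equation}\label{eq:nonporous}
\dist(y,K)=o(\sfd(x,y))\quad\text{as }y\to x,\qquad\text{for a.e. }x\in K .
\end{equation}
\end{lemma}
\begin{proof}
The function $g_\delta:=\min\{(h-\delta)^+,\eps\}$ vanishes near $K$. Each $x\in E$ has a point $y$ with $2c\,\sfd(x,y)<h(y)<\eps$, and $g_\delta(y)\ge c\,\sfd(x,y)$ once $\delta\le h(y)/2$. Hence the sets $E\cap\{\theta_{g_\delta}\ge c\}$ increase to $E$ as $\delta\downarrow0$.
\end{proof}

We call a Borel set $E\subset\supp\mm$ \emph{uniform} if there are $C_0,r_0>0$ such that $\mm(B_{2r}(x))\le C_0\,\mm(B_r(x))$ for all $x\in E$ and $r\le r_0$. The Vitali covering theorem holds for fine covers of a uniform set by closed balls centered on it. Indeed the usual proof \cite[Theorem 1.6]{Heinonen} uses doubling only for such balls.

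\begin{lemma}[Points where the lower slope is much smaller than the slope]\label{lem:flatten}
Let $E$ be uniform. Suppose that for every $\eta>0$ and every Borel $A\subset E$ of positive measure there is a $1$-Lipschitz $f$ such that
\begin{equation}\label{eq:gap}
|Df|\ge\tfrac12\quad\text{and}\quad\lip f\le\eta
\end{equation}
on a subset of $A$ of positive measure. Then $E$ is flexible.
\end{lemma}
\begin{proof}
Fix $\eps>0$, and $\eta\le\eps$ with $1/(4\eta)\in\N$. By exhaustion there are disjoint compact sets $K_1,\dots,K_l\subset E$, whose union $K$ satisfies $\mm(E\setminus K)<\eps$, and $1$-Lipschitz functions $f_j$ satisfying \eqref{eq:gap} on $K_j$. Replacing $f_j$ by $\dist(f_j,\tau\Z)$ changes neither its slope nor its lower slope at any point. Taking $\tau$ small and applying Lemma \ref{lem:glue}, we obtain a single $1$-Lipschitz function $f:X\to[0,\eps]$ satisfying \eqref{eq:gap} on $K$. Next choose $\delta>0$ so small that the set
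$$K':=\{x\in K:\ |f(y)-f(x)|>\sfd(x,y)/3\text{ for some $y$ with }\sfd(x,y)>\delta\}$$
satisfies $\mm(K\setminus K')<\eps$.

We now flatten $f$ at scales much smaller than $\delta$. Each $x\in K$ has arbitrarily small radii $s\le r_0$ such that
\begin{equation}\label{eq:osc}
|f-f(x)|\le2\eta s\le\delta/24\qquad\text{on }B_s(x).
\end{equation}
The set $B_s(x)\setminus B_{s/2}(x)$ contains $1/(4\eta)$ disjoint annuli of the form $\bar B_t(x)\setminus B_{t-\eta s}(x)$ with $s/2\le t<s$. One of them satisfies
\begin{equation}\label{eq:annulus}
\mm\big(\bar B_t(x)\setminus B_{t-\eta s}(x)\big)\le4\eta\,\mm(B_s(x))\le4\eta C_0\,\mm(\bar B_t(x)).
\end{equation}
By the Vitali theorem, finitely many disjoint balls $\bar B_{t_j}(x_j)$ of this kind, with associated radii $s_j$, cover $K$ up to measure $\eps$. Define
$$\chi_j:=\min\Big\{1,\frac{(t_j-\sfd(x_j,\cdot))^+}{\eta s_j}\Big\},\qquad g:=f+\sum_j\chi_j\,(f(x_j)-f).$$
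By \eqref{eq:osc} each term of the sum is $3$-Lipschitz. The terms have disjoint supports, so $g$ is $7$-Lipschitz. Moreover $0\le g\le\eps$, $|g-f|\le\delta/24$, and $g$ is constant on each ball $B_{t_j-\eta s_j}(x_j)$. Let $E'$ be the part of $K'$ lying in these balls. On $E'$ we have $\theta_g\ge\frac13-\frac1{12}=\frac14$, and \eqref{eq:annulus} gives $\mm(E\setminus E')\le3\eps+4\eps C_0\,\mm(X)$. Thus $g/7$ is as in Definition \ref{def:flex}, with $c=1/28$.
\end{proof}

\subsection{Some properties of flexible sets}
We prove two facts: flexible sets carry a copy of $\ell^\infty$, and away from them there are charts.

\begin{proposition}\label{prop:linfty}
Every flexible set of positive measure contains a compact set $K$ of positive measure for which there are a Borel function $\kappa:K\to(0,1]$ and a linear map $T:\ell^\infty\to\LIP(X)$ such that $\LIP(Ta)\le2\|a\|_\infty$ and
\begin{equation}\label{eq:linfty}
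|D(Ta)|(x)=\kappa(x)\|a\|_\infty,\qquad\lip(Ta)(x)=0\qquad\text{for all }x\in K,\ a\in\ell^\infty .
\end{equation}
\end{proposition}
\begin{proof}
\underline{Step 1: the blocks}. Let $K_0$ be a compact flexible set of positive measure, with constant $c$, and let $\rho_0:=1$. We choose inductively compact sets $K_i\subset K_{i-1}$ with $\mm(K_{i-1}\setminus K_i)\le2^{-i-1}\mm(K_0)$, radii $0<\rho_i\le\rho_{i-1}/2$, and $1$-Lipschitz functions $g_i$ such that:
\begin{itemize}
\item[(a)] $0\le g_i\le4^{-i}c\rho_{i-1}$, and $g_i=0$ on $\{\dist(\cdot,K_{i-1})\ge\rho_{i-1}\}$;
\item[(b)] for $x\in K_i$, the function $g_i$ is constant on $B_{2\rho_i}(x)$ and $\theta_i(x):=\theta_{g_i}(x)\ge c$.
\end{itemize}
To do so, take a function from Definition \ref{def:flex} with values in $[0,4^{-i}c\rho_{i-1}]$, and cut it off by Lemma \ref{lem:glue} with the single set $K_{i-1}$ and $\rho=\rho_{i-1}$. The points $y$ with $\sfd(x,y)>\rho_{i-1}/2$ give quotients at most $c/2$, so the cut-off preserves the inequality $\theta_g\ge c$ at points of $K_{i-1}$. Then take $K_i$ compact inside the set $E'$; the radius $\rho_i$ exists by compactness. The set $K_\infty:=\bigcap_iK_i$ has positive measure, and (a) gives
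\begin{equation}\label{eq:tail}
\sum_{j>i}\sup g_j\le4^{-i}\rho_i .
\end{equation}

\underline{Step 2: the sums are Lipschitz}. We claim that $\sum_i|g_i(x)-g_i(y)|\le2\,\sfd(x,y)$ for all $x,y\in X$. Let $i$ be the first index with $g_i(x)\ne g_i(y)$. If there is no other such index the claim is clear. Otherwise some $g_j$ with $j>i$ is nonzero at one of the two points, say $x$. By (a) we have $\dist(x,K_i)<\rho_i$, so by (b) the function $g_i$ is constant on $B_{\rho_i}(x)$. Hence $\sfd(x,y)\ge\rho_i$, and \eqref{eq:tail} proves the claim. Consequently $u_b:=\sum_ib_ig_i$ is $2\|b\|_\infty$-Lipschitz for every $b\in\ell^\infty$.

\underline{Step 3: their slopes}. Let $x\in K_\infty$ and $\rho_i\le\sfd(x,y)<\rho_{i-1}$. The blocks $g_j$ with $j<i$ take the same value at $x$ and $y$, so by \eqref{eq:tail}
$$\big|u_b(y)-u_b(x)-b_i(g_i(y)-g_i(x))\big|\le4^{-i}\|b\|_\infty\,\sfd(x,y).$$
By (a) and (b), the supremum defining $\theta_i(x)$ can be restricted to these points $y$. Therefore
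\begin{equation}\label{eq:slopeub}
|Du_b|(x)=\limsup_{i\to\infty}|b_i|\,\theta_i(x).
\end{equation}
On $B_{\rho_i}(x)$ we have $|u_b-u_b(x)|\le4^{-i}\rho_i\|b\|_\infty$, so $\lip u_b(x)=0$.

\underline{Step 4: a random partition of the scales}. Put $\kappa(x):=\limsup_i\theta_i(x)\in[c,1]$. Let $\sigma(1),\sigma(2),\dots$ be independent random variables, each equal to $j\in\{1,2,\dots\}$ with probability $2^{-j}$. For a fixed $x\in K_\infty$, choose a subsequence along which $\theta_i(x)\to\kappa(x)$. Almost surely $\sigma$ takes every value infinitely often along it, and then
\begin{equation}\label{eq:random}
\limsup_{i\to\infty,\ \sigma(i)=j}\theta_i(x)=\kappa(x)\qquad\text{for every }j .
\end{equation}
By Fubini's theorem there is one sequence $\sigma$ for which \eqref{eq:random} holds at a.e.\ $x\in K_\infty$, hence on a compact set $K\subset K_\infty$ of positive measure. Define $Ta:=\sum_ia_{\sigma(i)}g_i$. For $x\in K$, formula \eqref{eq:slopeub} shows that $|D(Ta)|(x)$ is at most $\kappa(x)\|a\|_\infty$, and by \eqref{eq:random} it is at least $\kappa(x)|a_j|$ for every $j$.
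\end{proof}

\begin{proposition}\label{prop:chart}
If a Borel set $E$ of positive measure has no flexible subset of positive measure, then it contains the domain of a chart of positive measure.
\end{proposition}
\begin{proof}
By Lemma \ref{lem:nondoub} we may assume that $E$ is uniform. By Lemma \ref{lem:flatten} there are $\eta>0$ and a Borel set $A\subset E$ of positive measure such that every $1$-Lipschitz function violates \eqref{eq:gap} a.e.\ on $A$. Put $\lambda:=\eta/4$. By uniformity there is an integer $M$ such that, for $x\in A$ and $s$ small, every $\lambda s$-separated subset of $A\cap B_s(x)$ has at most $M$ points.

Following Keith \cite{Keith}, we claim that no Lipschitz map $F:X\to\R^M$ is independent on a subset of $A$ of positive measure. Suppose that $F$ is. Since the set of norms on $\R^M$ is separable, there is a norm $N$ such that, on a smaller set of positive measure,
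$$\tfrac12N(a)\le|D(a\cdot F)|(x)\le\tfrac34N(a)\qquad\text{for all }a\in\R^M .$$
At these points $\limsup_{y\to x}N^*(F(y)-F(x))/\sfd(x,y)\le\frac34$, where $N^*$ is the dual norm. Hence this set contains a compact set $K$ of positive measure on which $a\cdot F$ is $1$-Lipschitz whenever $N(a)\le1$. Fix a finite $\lambda$-net $\{a_l\}$ of the unit sphere of $N$, and let $f_l$ be a $1$-Lipschitz extension to $X$ of the restriction of $a_l\cdot F$ to $K$.

For $x\in K$ and $s$ small, let $Y$ be a maximal $\lambda s$-separated subset of $K\cap B_s(x)$ containing $x$. It has at most $M$ points, so there is $a$ with $N(a)=1$ such that $a\cdot F$ is constant on $Y$. Then $|a\cdot(F-F(x))|\le\lambda s$ on $K\cap B_s(x)$, and therefore, for some $l$,
$$|f_l-f_l(x)|\le2\lambda s\qquad\text{on }K\cap B_s(x).$$
For each $x$, one index $l$ works along a sequence $s\downarrow0$. By Lemma \ref{lem:porous}, almost every $x\in K$ satisfies \eqref{eq:nonporous}. At such a point $|f_l-f_l(x)|\le2\lambda s+o(s)$ on the whole ball $B_{s/2}(x)$ along this sequence, so $\lip f_l(x)\le\eta$. Moreover $f_l-a_l\cdot F$ vanishes on $K$, so it has zero slope at $x$, and $|Df_l|(x)\ge\frac12$. Thus one of the finitely many $f_l$ satisfies \eqref{eq:gap} on a subset of $A$ of positive measure. This contradiction proves the claim.

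Let $k\ge0$ be the largest integer for which some Lipschitz $\varphi:X\to\R^k$ is independent on a Borel set $U\subset A$ of positive measure. For $f\in\LIP(X)$ and a.e.\ $x\in U$, the map $(\varphi,f)$ is not independent at $x$. So $|D(\xi\cdot\varphi+bf)|(x)=0$ for some $(\xi,b)\ne0$, and necessarily $b\ne0$. Hence $(U,\varphi)$ is a chart.
\end{proof}

\begin{theorem}[Dichotomy]\label{thm:dich}
Every metric measure space has a Borel partition $X=X_d\cup X_s$, unique up to null sets, such that:
\begin{itemize}
\item $X_d$ is a countable union of domains of charts;
\item up to a null set, $X_s$ is a countable union of compact sets $K$, each admitting a Borel function $\kappa:K\to(0,1]$ and a linear map $T:\ell^\infty\to\LIP(X)$ which satisfy \eqref{eq:linfty}.
\end{itemize}
In particular $X$ is a Lipschitz differentiability space if and only if $\mm(X_s)=0$, if and only if all flexible sets are negligible.
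\end{theorem}
\begin{proof}
Let $X_d$ be a countable union of domains of charts having maximal measure. By Proposition \ref{prop:chart}, each Borel subset of $X_s:=X\setminus X_d$ of positive measure contains a flexible set of positive measure. Proposition \ref{prop:linfty} and exhaustion give the decomposition of $X_s$. A set $K$ as in \eqref{eq:linfty} meets each $k$-dimensional chart in a null set, because $(Te_1,\dots,Te_{k+1})$ is independent on $K$. This gives uniqueness and the last assertion.
\end{proof}

\begin{remark}[Other criteria for differentiability]\label{rem:criteria}
Any a.e.\ inequality between slopes of linear combinations which fails in $\ell^\infty$ implies Rademacher's theorem. For instance, let $\Gamma$ be a symmetric bilinear map from pairs of Lipschitz functions to measurable functions, such as a carr\'e du champ. Suppose that $C^{-1}|Df|^2\le\Gamma(f,f)\le C|Df|^2$ a.e.\ for every $f$, with $C=C(x)<\infty$ independent of $f$. Averaging $\Gamma(f,f)$ over the $2^n$ functions $f=\sum_{j\le n}\pm Te_j$ gives $n\le C^2$ a.e.\ on $K$, for every $n$. Hence $\mm(X_s)=0$. The second identity in \eqref{eq:linfty} also recovers the sufficiency of the Lip-lip conditions of \cite{Keith,Bate,SchDer}. \fr
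\end{remark}

\section{The spaces with single valued angles}\label{sec:angles}
For $f,g\in\LIP(X)$ the function $\eps\mapsto\frac12|D(g+\eps f)|^2(x)$ is convex. As in \cite{Mondino}, we denote its left and right derivatives at $0$ by $D^-f(\nabla g)(x)\le D^+f(\nabla g)(x)$. Where both slopes are nonzero, the angle cone between $f$ and $g$ is
$$\angle(f,g):=\Big[\arccos\frac{D^+f(\nabla g)}{|Df|\,|Dg|},\ \arccos\frac{D^-f(\nabla g)}{|Df|\,|Dg|}\Big]\subset[0,\pi].$$
For $f=\sfd(p,\cdot)$ and $g=\sfd(q,\cdot)$ in a length space, this is the angle cone $\angle_{pxq}$ of \cite{Mondino}.

\subsection{The case of Lipschitz-infinitesimally strictly convex and Hilbertian spaces}
\begin{definition}[\cite{Mondino}]
The space is \emph{Lipschitz-infinitesimally strictly convex} if $D^+f(\nabla g)=D^-f(\nabla g)$ a.e.\ for all $f,g\in\LIP(X)$. It is \emph{Lipschitz-infinitesimally Hilbertian} if moreover $D^+f(\nabla g)=D^+g(\nabla f)$ a.e.\ for all $f,g\in\LIP(X)$.
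\end{definition}

The corners of the cotangent norm may move with the point. To detect them we need a version on charts of the Lusin type theorem of Alberti \cite{Alberti}; compare \cite{David}.

\begin{lemma}\label{lem:Lusin}
Let $(U,\varphi)$ be a $k$-dimensional chart of positive measure and let $\xi:U\to\R^k$ be Borel. There is $g\in\LIP(X)$ with $\d g=\xi$ on a set of positive measure.
\end{lemma}
\begin{proof}
We may assume that $\varphi$ is $1$-Lipschitz for the Euclidean norm $|\cdot|$ and that $\xi$ is bounded. Let $A\subset U$ be Borel, $\zeta:A\to\R^k$ bounded and Borel, and $\delta,\eta\in(0,1)$. We first find $h$ with $\LIP(h)\le\sup|\zeta|/\eta$ such that $|\d h-\zeta|\le\delta$ on a Borel set $A'\subset A$ with $\mm(A\setminus A')\le2\eta\,\mm(U)$.

Cover $A$, up to measure $\eta\,\mm(U)$, by finitely many disjoint compact sets $K_l\subset A$, on each of which $\zeta$ is within $\delta$ of one of its values $\zeta_l$. Let $\psi:\R\to[0,\tau]$ be $\tau$-periodic and $\frac1\eta$-Lipschitz, with $\psi'=1$ on an open interval of length $(1-\eta)\tau$. By Fubini's theorem there is $t_l\in\R$ such that $\psi(\zeta_l\cdot\varphi+t_l)$ has differential $\zeta_l$ on $K_l$, outside a set of measure at most $\eta\,\mm(K_l)$. For $\tau$ small, a rescaled version of Lemma \ref{lem:glue} glues these functions into the required $h$.

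Apply this repeatedly for $j\ge1$, with $\eta=2^{-j-2}$, $\delta=4^{-j}$ and $\zeta=\xi-\d(h_1+\dots+h_{j-1})$, each time on the set obtained at the previous step. We get functions $h_j$ with $\sum_j\LIP(h_j)<\infty$, and sets whose intersection has measure at least $\mm(U)/2$. After subtracting constants, $g:=\sum_jh_j$ converges in Lipschitz norm, and $\d g=\xi$ on that intersection.
\end{proof}

\begin{theorem}[Angles imply differentiability]\label{thm:angles}
Let $(X,\sfd,\mm)$ be any metric measure space.
\begin{itemize}
\item[(i)] If for all $f,g\in\LIP(X)$ the set where $\angle(f,g)=[0,\pi]$ is negligible, then $X$ is a Lipschitz differentiability space.
\item[(ii)] $X$ is Lipschitz-infinitesimally strictly convex if and only if it is a Lipschitz differentiability space and a.e.\ cotangent norm is smooth, i.e.\ differentiable outside the origin.
\item[(iii)] $X$ is Lipschitz-infinitesimally Hilbertian if and only if it is a Lipschitz differentiability space and a.e.\ cotangent norm comes from a scalar product.
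\end{itemize}
\end{theorem}
\begin{proof}
Let $K,T,\kappa$ be as in Theorem \ref{thm:dich}, and take $f:=T(e_1-e_2)$, $g:=T(e_1+e_2)$. On $K$ we have $|Df|=|Dg|=\kappa$ and $|D(g+\eps f)|=\kappa(1+|\eps|)$. Hence $D^\pm f(\nabla g)=\pm\kappa^2$, that is, $\angle(f,g)=[0,\pi]$. This proves (i), and it reduces (ii) and (iii) to the case of a Lipschitz differentiability space.

On a chart $(U,\varphi)$, for a.e.\ $x$ the numbers $D^\pm f(\nabla g)(x)$ are the one-sided derivatives of $\frac12\|\cdot\|_x^2$ at $\d g(x)$ in the direction $\d f(x)$. Both ``if'' parts follow.

Conversely, suppose that $\|\cdot\|_x$ is not smooth on a set of positive measure. A convex function on $\R^k$ is differentiable wherever all its partial derivatives exist. So, by measurable selection, there are an index $j$ and a Borel map $x\mapsto\xi(x)\ne0$, defined on a set of positive measure, such that $\|\cdot\|_x$ has no $j$-th partial derivative at $\xi(x)$. Take $g$ from Lemma \ref{lem:Lusin} and $f:=\varphi_j$. Then $D^+f(\nabla g)\ne D^-f(\nabla g)$ on a set of positive measure. This proves (ii).

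In the Hilbertian case, let $J_x$ be the gradient of the $C^1$ function $\frac12\|\cdot\|^2_x$. Testing the symmetry with $f=\varphi_j$ and $g=\xi\cdot\varphi$ for rational $\xi$, we get $e_j\cdot J_x(\xi)=\xi\cdot J_x(e_j)$ for a.e.\ $x$. By continuity this holds for all $\xi$. Thus $J_x$ is linear and $\|\xi\|_x^2=\xi\cdot J_x(\xi)$ is a quadratic form.
\end{proof}

\subsection{Relationship with the notions based on weak upper gradients}\label{sub:Sob}
Fix $p\in(1,\infty)$, with conjugate exponent $q$, and let $|Df|_w$ be the minimal $p$-weak upper gradient. By \cite{AGS13}, for $f\in L^p(\mm)$ the energy $E(f):=\int|Df|_w^p\,\d\mm$ is the infimum of $\liminf_n\int|Df_n|^p\,\d\mm$ over the sequences of Lipschitz functions converging to $f$ in $L^p(\mm)$. The space $W^{1,p}$ is the set where $E$ is finite. Define $D_w^\pm f(\nabla g)$ as above, with $|D\cdot|_w$ in place of the slope. Following \cite{Gigli}, $X$ is \emph{$q$-infinitesimally strictly convex} if $D^+_wf(\nabla g)=D^-_wf(\nabla g)$ a.e.\ for all $f,g$ in the Sobolev class. It is \emph{infinitesimally Hilbertian} if $W^{1,2}$ is a Hilbert space.

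\begin{theorem}\label{thm:Sob}
A Lipschitz-infinitesimally strictly convex space is $q$-infinitesimally strictly convex for every $q\in(1,\infty)$.
\end{theorem}
\begin{proof}
By Theorem \ref{thm:angles}, almost all of $X$ is partitioned into countably many charts with smooth cotangent norms. Let $L$ be the Banach space of the Borel covector fields $\omega$ with $\|\omega\|_L^p:=\int\|\omega(x)\|_x^p\,\d\mm<\infty$. Refine the partition so that on each piece $A$ the norms are uniformly equivalent to a Euclidean one. Then $L$ is an $\ell^p$-sum of spaces isomorphic to $L^p(A;\R^k)$, so it is reflexive.

Let $G$ be the closure in $L^p(\mm)\times L$ of the linear space of the pairs $(f,\d f)$ with $f$ Lipschitz. By reflexivity, and since $G$ is weakly closed,
$$E(f)=\min\{\|\omega\|_L^p:(f,\omega)\in G\}\qquad\text{for every }f\in W^{1,p}.$$
Let $f,g\in W^{1,p}$, with minimizers $\omega_f,\omega_g$. Then
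$$E(g+\eps f)\le\|\omega_g+\eps\omega_f\|_L^p,\qquad\text{with equality at }\eps=0 .$$
The right hand side is differentiable at $\eps=0$, by smoothness of the norms and dominated convergence. The left hand side is convex, so it is differentiable there too. By monotone convergence, the difference of its one-sided derivatives is
$$p\int_{\{|Dg|_w>0\}}\big(D_w^+f(\nabla g)-D_w^-f(\nabla g)\big)\,|Dg|_w^{p-2}\,\d\mm .$$
The integrand is nonnegative, so it vanishes a.e. On $\{|Dg|_w=0\}$ both $D^\pm_w f(\nabla g)$ are zero. General functions in the Sobolev class are reduced to $W^{1,p}$ by truncation, cut-off and the locality of $|D\cdot|_w$.
\end{proof}

\begin{example}[The converse implications fail]\label{ex:converse}
The following spaces are infinitesimally Hilbertian, hence $2$-infinitesimally strictly convex, but they are not Lipschitz-infinitesimally strictly convex.
\begin{itemize}
\item The Hilbert space $\ell^2$ with a nondegenerate Gaussian measure. It is even an $RCD(0,\infty)$ space \cite{AGS14}, and $\angle_{pxq}$ is the usual angle for all $x\ne p,q$. However, any finite set of coordinates is independent at every point, so $X=X_s$.
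\item $\R^n$ with any Radon measure $\mm$ which is not absolutely continuous; it is infinitesimally Hilbertian by \cite{GP}. Suppose that it were a Lipschitz differentiability space. By \cite{DMR}, every $k$-dimensional chart would satisfy $\varphi_\sharp(\mm|_U)\ll\mathcal L^k$, which forces $k\le n$ if $\mm(U)>0$. As the coordinates are independent everywhere, $(U,{\rm id})$ would be a chart as well, whence $\mm\ll\mathcal L^n$.
\end{itemize}
In particular, a measure on $\R^n$ is Lipschitz-infinitesimally Hilbertian exactly when it is absolutely continuous. \fr
\end{example}

\subsection{Changing the distance}
We now prove a converse to Theorem \ref{thm:angles}. The new distance is the one used by Schioppa \cite{SchCur} to renorm Weaver derivations. We need the following consequence of \cite[Theorems 1.6, 1.7 and 5.3]{CKS}. Let $(U,\varphi)$ be a chart of a Lipschitz differentiability space, and let $\|\cdot\|_x^*$ be the norm dual to $\|\cdot\|_x$. Then, for a.e.\ $x\in U$, the set $S_x$ of the limit points of $(\varphi(y)-\varphi(x))/\sfd(x,y)$ as $y\to x$ contains the unit sphere of $\|\cdot\|^*_x$. Indeed those theorems say that the velocities of generic curve fragments through $x$ are dense, and that their norm is the metric speed; moreover $S_x$ is closed.

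\begin{theorem}\label{thm:renorm}
The following are equivalent:
\begin{itemize}
\item[(i)] $(X,\sfd,\mm)$ is a Lipschitz differentiability space;
\item[(ii)] $(X,\sfd',\mm)$ is Lipschitz-infinitesimally strictly convex for some distance $\sfd'$ which is bi-Lipschitz equivalent to $\sfd$;
\item[(iii)] for every $\eps>0$, (ii) holds with $\sfd\le\sfd'\le(1+\eps)\sfd$.
\end{itemize}
\end{theorem}
\begin{proof}
Condition (i) is bi-Lipschitz invariant, so (ii) implies (i) by Theorem \ref{thm:angles}. Clearly (iii) implies (ii).

Assume (i). Let $\psi_1,\psi_2,\dots$ be $1$-Lipschitz functions which include nonzero multiples of all the components of a countable family of charts covering almost all of $X$. Define
$$F:=(2^{-j}\psi_j)_j,\qquad\sfd'(x,y):=\sfd(x,y)+\eps\,|F(x)-F(y)|_{\ell^2}.$$
At a.e.\ point $x$ of one of these charts all the $\psi_j$ are differentiable, and the tails of $F$ have small Lipschitz constant. Hence $F(y)-F(x)=A_x(\varphi(y)-\varphi(x))+o(\sfd(x,y))$, with $A_x:\R^k\to\ell^2$ linear and injective. For $k\ge1$ the cotangent norm of $\sfd'$ is therefore
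$$\xi\mapsto\max_{v\in S_x}\frac{|\xi\cdot v|}{1+\eps|A_xv|}=\max_{v\ne0}\frac{|\xi\cdot v|}{\|v\|_x^*+\eps|A_xv|}.$$
The equality holds because $S_x$ lies in the unit ball of $\|\cdot\|_x^*$ and contains its boundary. This norm is dual to a strictly convex one, so it is smooth, and Theorem \ref{thm:angles} gives (iii).
\end{proof}

\section{The case of doubling and Poincar\'e spaces: angles cannot be made symmetric}\label{sec:example}
In Theorem \ref{thm:renorm} one cannot replace ``strictly convex'' by ``Hilbertian'', even under the strongest form of Cheeger's assumptions. The obstruction is the iterated parallelogram inequality known from the non-embedding theorems of Laakso \cite{Laakso} and Lang and Plaut \cite{LP}. Here the inequality is available only almost everywhere, so every step of the iteration has to take place on a set of positive measure.

\subsection{The construction}
A \emph{page} of width $w$ is a rectangle $P=[0,\ell]\times[0,w]$, $0<w\le\ell$, with the $\ell^\infty$ distance; its \emph{base} is $[0,\ell]\times\{0\}$. Lengths are measured in this distance. In $P$ we select diagonal segments in stages $i=1,2,\dots$, starting with $w_0:=w$.

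At stage $i$, let $Z$ be the union of $\partial P$ and of the finitely many segments already selected. Consider the squares of the grid $s_i\Z^2$ which lie in $P$ at distance at least $s_i$ from $Z$. Choose $s_i\le w_{i-1}$ so small that they cover $P$ up to area $2^{-i}$. In each such square $z+[0,s_i]^2$ select two segments: the diagonal of slope $1$ of $z+[\frac14s_i,\frac38s_i]^2$, and the diagonal of slope $-1$ of $z+[\frac58s_i,\frac34s_i]^2$. Along each of them glue, isometrically by its base, a new page of length $s_i/8$ and width
$$w_i:=10^{-4i}s_i .$$
The new pages are the \emph{children} of $P$. Starting from the root page $[0,1]^2$, repeat this in every page. Let $(X,\sfd)$ be the completion of the resulting length space, and let $\mm$ be the sum of the Lebesgue measures of the pages. The bases are geodesics in both pages containing them, so each page is isometrically embedded in $X$.

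For $0<r\le1$, call a page \emph{$r$-thick} if its width is at least $r$. There are finitely many such pages; let $X_r$ be their union. Projecting the other pages onto their bases, one after another, gives a $1$-Lipschitz retraction $\pi_r:X\to X_r$ which moves points by at most $2r$. In particular $X$ is compact and geodesic, and so is $X_r$. An \emph{$r$-square} is a square of side $r$ contained in a page, with sides parallel to those of the page. For $x\in X$ fix an $r$-square $S(x,r)$ containing $\pi_r(x)$. Then
\begin{equation}\label{eq:square}
S(x,r)\subset\bar B_{3r}(x).
\end{equation}

\begin{lemma}\label{lem:two}
A closed ball of radius $6r$ in $X_r$ meets at most two $r$-thick pages. If it meets two, then one is a child of the other and the ball meets the base of the child.
\end{lemma}
\begin{proof}
The base of a child of width $w_i$ is at distance at least $1000w_i$ from the boundary of its parent, and from the bases of the other children of stage at most $i$. Consider two distinct $r$-thick pages other than the root. If they have the same parent, their bases are thus at distance at least $1000r$. If not, every path between the two bases meets the base of one of the two parents, and the same bound follows. So the ball meets the base of at most one $r$-thick child. The ball is connected and the pages are glued along a tree, which gives the conclusion.
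\end{proof}

\begin{lemma}\label{lem:PI}
There is $C$ such that $C^{-1}r^2\le\mm(B_r(x))\le Cr^2$ for $x\in X$ and $r\le1$. Moreover $(X,\sfd,\mm)$ supports a weak $(1,1)$-Poincar\'e inequality.
\end{lemma}
\begin{proof}
\underline{The measure of balls}. The lower bound follows from \eqref{eq:square}. For the upper bound, let $P$ be a page of width $w$, and project $P$ and all its descendants onto the base of $P$. We claim that the image of $\mm$ has density at most $2w$ with respect to length. Indeed, almost every vertical line of $P$ meets at most $w/s_i$ segments of stage $i$, and these segments project isometrically to the base. By induction on the number of generations, the density is at most $w+\sum_i(w/s_i)\,2w_i\le2w$.

Now $\pi_r$ maps $B_r(x)$ into $B_r(\pi_r(x))$. This ball meets at most two $r$-thick pages, each inside a square $Q$ of side $2r$. Besides the area of $Q$, we must count the children with $w_i<r$ and their descendants. By the claim, stage $i$ contributes at most $2w_i$ times the length of its segments in $Q$. If $s_i\le r$, this is at most $Cr^2w_i/s_i=C10^{-4i}r^2$. At most one stage has $w_i<r<s_i$, because $s_{i+1}\le w_i$. For that stage $Q$ meets boundedly many segments, so the contribution is at most $Cr^2$. Summing gives the upper bound.

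\underline{The Poincar\'e inequality}. Let $f\in\LIP(X)$ and denote averages by subscripts. If $S,S'\subset\bar B_{6r}(x)$ are squares in pages, as above, with sides in $[r,2r]$, we claim that
\begin{equation}\label{eq:chain}
|f_S-f_{S'}|\le\frac Cr\int_{B_{23r}(x)}|Df|\,\d\mm .
\end{equation}
Both squares lie in $X_r\cap\bar B_{6r}(\pi_r(x))$, so Lemma \ref{lem:two} applies to their pages $P,P'$. If $P=P'$, choose $z\in S$. Otherwise choose $z\in\bar B_{8r}(x)$ on the segment $\sigma=P\cap P'$. The sets $R:=P\cap\bar B_{14r}(z)$ and $R':=P'\cap\bar B_{14r}(z)$ are rectangles with sides in $[r,28r]$, containing $S$ and $S'$ respectively. If $P=P'$, then \eqref{eq:chain} is the Euclidean Poincar\'e inequality in $R$. Otherwise $R$ and $R'$ share the segment $\tau:=\sigma\cap\bar B_{14r}(z)$, whose length is at least $r$. The Euclidean Poincar\'e and trace inequalities in $R$ and $R'$ then bound $|f_S-f_\tau|$ and $|f_{S'}-f_\tau|$, and \eqref{eq:chain} follows.

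Let $r\le1$, $x\in B_r(x_0)$ and $r_j:=2^{-j}r$. We have $f_{S(x,r_j)}\to f(x)$. Applying \eqref{eq:chain} to consecutive terms, and to the pair $S(x,r),S(x_0,r)$, we get
$$|f(x)-f_{S(x_0,r)}|\le C\sum_{j\ge0}\frac1{r_j}\int_{B_{23r_j}(x)}|Df|\,\d\mm .$$
We integrate in $x$ and use Fubini's theorem and the upper bound on the measure of balls:
$$\int_{B_r(x_0)}|f-f_{S(x_0,r)}|\,\d\mm\le C\sum_{j\ge0}r_j\int_{B_{24r}(x_0)}|Df|\,\d\mm\le Cr\int_{B_{24r}(x_0)}|Df|\,\d\mm .$$
For radii larger than $1$, note that $S(x,1)$ is the root page for every $x$, and integrate over all of $X$ the pointwise estimate with $r=1$.
\end{proof}

\subsection{The absence of Hilbertian distances}
\begin{theorem}\label{thm:example}
There is a compact, geodesic, Ahlfors $2$-regular space $(X,\sfd,\mm)$ supporting a $(1,1)$-Poincar\'e inequality with the following property. For no distance $\sfd'$ bi-Lipschitz equivalent to $\sfd$ is $(X,\sfd',\mm)$ Lipschitz-infinitesimally Hilbertian, or infinitesimally Hilbertian.
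\end{theorem}
\begin{proof}
Take the space constructed above. Doubling and the Poincar\'e inequality are bi-Lipschitz invariant. Under them, slopes of Lipschitz functions are minimal weak upper gradients \cite[Theorem 6.1]{Cheeger}, so the two notions of Hilbertianity coincide, as noted in \cite[Remark 3.3]{Mondino}. Suppose then that $\sfd\le\sfd'\le\Lambda\sfd$ and that $(X,\sfd',\mm)$ is Lipschitz-infinitesimally Hilbertian.

Fix a page $P$. By Kirchheim's metric differentiation theorem \cite{Kirchheim}, for a.e.\ $x\in P$ there is a norm $|\cdot|_x$ on $\R^2$ such that
\begin{equation}\label{eq:md}
\sfd'(y,z)=|y-z|_x+o(\sfd(x,y)+\sfd(x,z))\qquad\text{for }y,z\in P .
\end{equation}
Clearly $\|\cdot\|_\infty\le|\cdot|_x\le\Lambda\|\cdot\|_\infty$. By Theorems \ref{thm:angles} and \ref{thm:dich} flexible sets are negligible, so \eqref{eq:nonporous} holds for $K=P$. Hence, at a.e.\ $x\in P$, slopes in $(X,\sfd')$ can be computed inside $P$. In particular, a Lipschitz extension of a linear function on $P$ has slope given by the norm dual to $|\cdot|_x$. By Theorem \ref{thm:angles}(iii), this dual norm satisfies the parallelogram identity, and so does $|\cdot|_x$, for a.e.\ $x$.

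Let $a(P)\le\Lambda$ be the essential supremum of $|e_1|_x$ on $P$. By the Borel--Cantelli lemma, a.e.\ $x\in P$ lies in one of the squares used at stage $i$, for all large $i$. Choose such a point for which \eqref{eq:md} holds with a Euclidean norm and $|e_1|_x^2\ge a(P)^2-\frac14$. By the parallelogram identity, one of the vectors $v=e_1\pm e_2$ satisfies
$$|v|_x^2\ge|e_1|_x^2+|e_2|_x^2\ge a(P)^2+\tfrac34 .$$
The square of stage $i$ containing $x$ contains a selected segment with direction $v$, length $\ell=s_i/8$ and endpoints $y,z$. For $i$ large, \eqref{eq:md} gives
$$\sfd'(y,z)^2\ge\big(a(P)^2+\tfrac12\big)\ell^2 .$$
Let $P'$ be the child glued along this segment. By Fubini's theorem and \eqref{eq:md} for $P'$, almost every horizontal segment crossing $P'$ has $\sfd'$-length at most $a(P')\ell$. Letting these segments approach the base, we find $\sfd'(y,z)\le a(P')\ell$.

Thus every page $P$ has a child $P'$ with $a(P')^2\ge a(P)^2+\frac12$. Iterating contradicts the bound $a\le\Lambda$.
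\end{proof}

\end{document}
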